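\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the kinetic gradient potential estimate]{A short proof of the gradient potential estimate for nonlinear kinetic Fokker-Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Lee and Nowak bounded the velocity gradient of solutions to nonlinear kinetic Fokker-Planck equations with Dini coefficients pointwise by a Riesz potential of the right-hand side. We give a short proof of this estimate, with explicit dependence on the Dini integral, and of their gradient H\"older regularity theorem. The idea is to measure the distance of the solution from affine functions in a norm of negative order. This removes the need for gradient comparison estimates, fractional differentiability and boundary value problems. The only regularity result we quote is the De Giorgi-Nash-Moser theorem for linear kinetic equations.
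\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nonlinear kinetic equations}
We study the velocity gradient of weak solutions $f=f(z)$, $z=(t,x,v)$, to
\begin{equation}\label{eq.main}
Tf-\dv_v a(z,\nabla_v f)=\mu\quad\text{in }W\times V,\qquad T:=\partial_t+v\cdot\nabla_x,
\end{equation}
where $n\ge1$, the sets $W\subset\R^{n+1}$ and $V\subset\R^n$ are open, and $\mu\in L^2(W\times V)$.

\begin{assumption}\label{assump}
The field $a$ is \emph{admissible}: it is measurable in $z$, satisfies $a(z,0)=0$, and for a fixed $\Lambda\ge1$ and all $z,\xi,\xi'$,
\[
|a(z,\xi)-a(z,\xi')|\le\Lambda|\xi-\xi'|,\qquad
\bigl(a(z,\xi)-a(z,\xi')\bigr)\cdot(\xi-\xi')\ge\Lambda^{-1}|\xi-\xi'|^2 .
\]
\end{assumption}

The gradient theory for \eqref{eq.main} is due to Kim, Lee and Nowak \cite{KLN25}. Their hypotheses, which include $C^1$ regularity in $\xi$, imply Assumption \ref{assump}. Our purpose is to give a simpler proof of their main result, the pointwise potential estimate in Theorem \ref{thm.pot} below.

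\subsection{Gradient H\"older regularity for homogeneous equations}
The same argument proves their model result for equations without forcing. The terminology is fixed in Section \ref{sec.setting}.

\begin{theorem}[{Gradient H\"older regularity, \cite[Theorems 1.2 and 1.4]{KLN25}}]\label{thm.hol}
There is $\alpha=\alpha(n,\Lambda)\in(0,1)$ with the following property. Let $a$ be admissible and H\"older continuous with exponent $\beta\in(0,\alpha)$ in $W\times V$. Then every weak solution to \eqref{eq.main} with $\mu\equiv0$ satisfies $\nabla_vf\in C^\beta_{\mathrm{kin}}(W\times V)$. If $a$ is linear in $\xi$, every $\beta\in(0,1)$ is allowed.
\end{theorem}

\subsection{Setting}\label{sec.setting}
The Galilean group law and the kinetic dilations are
\[
z_0\circ z:=(t_0+t,\,x_0+x+tv_0,\,v_0+v),\qquad \delta_rz:=(r^2t,r^3x,rv).
\]
Starting from $Q_1:=(-1,0]\times B_1\times B_1$, we define the kinetic cylinders $Q_r(z_0):=z_0\circ\delta_rQ_1$ and $Q_r:=Q_r(0)$. A \emph{test function} on a set is a smooth function with compact support in its interior.

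\begin{definition}[Weak solutions]
Let $U$ be an open set or a kinetic cylinder. We call $f$ a weak solution to an equation in $U$ if $f,\nabla_vf\in L^2(U)$ and the equation holds against all test functions on $U$.
\end{definition}

This includes the $H^1_{\mathrm{kin}}$ solutions of \cite{KLN25}.

\begin{definition}[Continuity of the coefficients]
A non-decreasing function $\omega\ge0$ is a \emph{modulus} of $a$ in a cylinder $Q$ if
\[
|a(t,x,v,\xi)-a(t,y,w,\xi)|\le\omega\bigl(\max\{|x-y|^{1/3},|v-w|\}\bigr)|\xi|
\]
for all $(t,x,v),(t,y,w)\in Q$ and $\xi\in\R^n$. It is a \emph{Dini modulus} if $\int_0^1\omega(r)\frac{dr}r<\infty$. We call $a$ H\"older continuous with exponent $\beta$ in $W\times V$ if it has a modulus of the form $Cr^\beta$ in each cylinder $Q\Subset W\times V$.
\end{definition}

No continuity in $t$ is required. The space $C^\beta_{\mathrm{kin}}(W\times V)$ consists of the functions which, on each cylinder $Q\Subset W\times V$, are bounded and $\beta$-H\"older continuous with respect to
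\[
d(z_1,z_2):=|t_2-t_1|^{1/2}+|x_2-x_1-(t_2-t_1)v_1|^{1/3}+|v_2-v_1| .
\]
Finally, with $|\mu|(Q):=\int_Q|\mu|\,dz$, the truncated kinetic Riesz potential is
\[
I_1^{|\mu|}(z_0,R):=\int_0^R\frac{|\mu|(Q_r(z_0))}{r^{4n+1}}\,\frac{dr}r .
\]

\subsection{The gradient potential estimate}

\begin{theorem}[{Gradient potential estimate, cf.\ \cite[Theorem 1.9]{KLN25}}]\label{thm.pot}
Let $a$ be admissible and let $f$ be a weak solution to \eqref{eq.main}. Then the following holds for almost every $z_0\in W\times V$. Whenever $Q_R(z_0)\subset W\times V$ and $\omega$ is a Dini modulus of $a$ in $Q_R(z_0)$,
\begin{equation}\label{est.pot}
|\nabla_vf(z_0)|\le c\,\exp\Bigl(c\int_0^R\omega(r)\,\frac{dr}r\Bigr)\Bigl(\fint_{Q_R(z_0)}|\nabla_vf|\,dz+I_1^{|\mu|}(z_0,R)\Bigr),
\end{equation}
where $c=c(n,\Lambda)$.
\end{theorem}

\begin{remark}[The constant]\label{rem.const}
In \cite{KLN25} the constant is written as $c(n,\Lambda,\omega)$, with no restriction on $R$. The constant in \eqref{est.pot} has this form for $R\le1$, and in general it depends only on $n$, $\Lambda$ and the rescaled modulus $\omega(R\,\cdot)$. For large $R$ the statement of \cite{KLN25} must also be read in this way. The dependence enters their Lemma 5.2 through the choice of a scale at which the Dini integral is small, and Appendix \ref{app} shows that no constant independent of $R$ exists.
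\end{remark}

The paper \cite{KLN25} also contains maximal function estimates, continuity and mean oscillation criteria, and results for data in divergence form. We do not revisit these.

\subsection{Related previous results}
Gradient potential estimates were discovered by Mingione \cite{Min11} for nonlinear elliptic equations and extended to parabolic equations by Duzaar and Mingione \cite{DM11}. For linear kinetic equations with measurable coefficients, H\"older continuity of solutions is due to Wang and Zhang \cite{WZ09} and to Golse, Imbert, Mouhot and Vasseur \cite{GIMV19}. For higher regularity of linear equations in divergence form, see \cite{Loh23,KW26}.

Garain and Nystr\"om \cite{GN23} studied zero-order regularity and the Dirichlet problem for nonlinear equations of type \eqref{eq.main}. Recent work treats higher integrability of the gradient \cite{AGI26} and equations with $p$-growth \cite{DNZ26}. We know of no proof of Theorem \ref{thm.pot} other than the one in \cite{KLN25}.

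\subsection{Technical approach}
As in \cite{DM11,KLN25}, we remove the right-hand side, freeze the coefficients, and sum an excess over a geometric sequence of scales. In \cite{KLN25} the excess is the mean oscillation of $\nabla_vf$. We use instead the distance of $f$ from affine functions of $v$ in the norm $\|\cdot\|_*$ dual to $C^2$. For solutions to homogeneous equations this weak norm still controls the H\"older norm in the interior (Lemma \ref{lem.weak}). Each part of the proof then becomes shorter.

\begin{itemize}
\item \emph{Frozen equations.} In \cite{KLN25}, fractional difference quotients are iterated first in $x$ and then in $v$. Here the full difference quotients are bounded in $\|\cdot\|_*$ from the start, because the difference can be moved to the test function. Taken along Galilean shifts, they solve homogeneous equations, so Lemma \ref{lem.weak} treats $x$ and $v$ together in one step.
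\item \emph{Comparison.} In \cite{KLN25}, gradients are compared by means of a nonlinear atomic decomposition, fractional Sobolev embeddings and a reverse H\"older inequality. We only compare the solutions themselves, in $L^1$. We also construct the comparison function by a contraction in the whole space, which avoids the delicate theory of kinetic traces \cite{AH24,NV26}.
\item \emph{Iteration.} In the weak norm, the kinetic Poincar\'e inequality is a matter of integration by parts. The iteration itself is a discrete Gronwall inequality and requires no smallness of $\omega$.
\end{itemize}

The individual devices have well-known sources. Approximation by affine functions is the method of Campanato and Caffarelli \cite{Caf89}; see \cite{DKM14} for related potential estimates. Measuring regularity against rescaled test functions is familiar from, for example, \cite{Hai14}. Lemma \ref{lem.poinc} rests on H\"ormander's commutator \cite{Hor67} and Bogovski\u{\i}'s formula \cite{Bog79}, and is close in spirit to the Poincar\'e inequality of \cite{AAMN24}. The weighted maximum in Lemma \ref{lem.weak} is the point selection trick of geometric analysis \cite{Sch84}. The commuting field $\nabla_v+t\nabla_x$ is standard in kinetic theory, see e.g.\ \cite{Luk19}. Lemma \ref{lem.comp} combines the explicit solvability of Kolmogorov's equation \cite{Kol34}, Zarantonello's contraction \cite{Zar60}, and the $L^1$ estimate of \cite{BG89}, whose kinetic version is \cite[Lemma 4.3]{KLN25}. Linear kinetic problems in the whole space are used in \cite{GIMV19} and studied in \cite{AIN24}.

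\subsection{Outline}
Section \ref{sec2} introduces the weak excess and proves the zero-order estimates. Section \ref{sec3} treats frozen equations and Section \ref{sec4} contains the comparison lemma. Both theorems are proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}
The letter $c$ denotes constants that depend only on $n$ and $\Lambda$, unless we indicate otherwise. We write $C^\alpha$ for the Euclidean H\"older space and set $N:=4n+9$.

We use two symmetries. The first is the rescaling
\[
u_{z_0,r}(z):=r^{-1}u(z_0\circ\delta_rz),\qquad u_r:=u_{0,r}.
\]
It satisfies $\nabla_vu_{z_0,r}(z)=(\nabla_vu)(z_0\circ\delta_rz)$ and $(u_{z_0,r})_{z_1,s}=u_{z_0\circ\delta_rz_1,rs}$. If $f$ solves \eqref{eq.main} in $Q_r(z_0)$, then $f_{z_0,r}$ solves \eqref{eq.main} in $Q_1$ with the admissible field $a(z_0\circ\delta_rz,\xi)$ and the right-hand side $r\mu(z_0\circ\delta_rz)$.

The second is the Galilean shift
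\[
u^h(t,x,v):=u(t,\,x+h_1+th_2,\,v+h_2),\qquad h=(h_1,h_2)\in\R^{2n},
\]
which commutes with $T$ and $\nabla_v$. In the \emph{characteristic coordinates} $(t,y,v)$, where $y=x-tv$, this shift is the translation of $(y,v)$ by $h$, while $T$ and $\nabla_v$ become $\partial_t$ and $\nabla_v-t\nabla_y$.

\subsection{A weak excess}
Fix a test function $\psi\ge0$ on $Q_1$ with $\int\psi\,dz=1$. For $u\in L^1(Q_1)$ put
\[
\|u\|_*:=\sup\Bigl\{\int u\varphi\,dz:\ \varphi\text{ is a test function on }Q_1,\ \|\varphi\|_{C^2}\le1\Bigr\},
\]
and define the \emph{excess} and the \emph{slope} of $u$ by
\[
E(u):=\min_{b\in\R,\;p\in\R^n}\|u-b-p\cdot v\|_*,\qquad P(u):=-\int u\,\nabla_v\psi\,dz .
\]
Then $E$ is a seminorm and $E(u)\le\|u\|_*\le\|u\|_{L^1(Q_1)}$. Moreover $|P(u)|\le c\|u\|_*$ and $P(b+p\cdot v)=p$.

\begin{lemma}\label{lem.basic}
If $u\in L^1(Q_1)$ and $Q_r(z_1)\subset Q_1$, then
\begin{align}
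\|u_{z_1,r}\|_*&\le cr^{-N}\|u\|_*,\label{b1}\\
E(u_{z_1,r})+|P(u_{z_1,r})-P(u)|&\le cr^{-N}E(u),\label{b2}\\
\min_{b\in\R}\|u-b\|_*&\le c\bigl(E(u)+|P(u)|\bigr).\label{b3}
\end{align}
\end{lemma}

\begin{proof}
We have $\int u_{z_1,r}\varphi\,dz=r^{-4n-3}\int u\tilde\varphi\,dz$, where $\tilde\varphi(z_1\circ\delta_rz):=\varphi(z)$. Since $\|\tilde\varphi\|_{C^2}\le cr^{-6}\|\varphi\|_{C^2}$, this gives \eqref{b1}. Now let $\ell=b+p\cdot v$ attain $E(u)$. The function $\ell_{z_1,r}$ is affine in $v$ with the same slope $p$, so \eqref{b2} follows from \eqref{b1} applied to $u-\ell$. Finally, $\|u-b\|_*\le E(u)+c|p|$ and $|p-P(u)|\le cE(u)$, which gives \eqref{b3}.
\end{proof}

\begin{lemma}[Weak Poincar\'e inequality]\label{lem.poinc}
Let $u,\nabla_vu,F,\mu\in L^1(Q_1)$ satisfy $Tu=\dv_vF+\mu$ in $Q_1$. Then
\[
E(u)\le cM,\qquad M:=\int_{Q_1}\bigl(|\nabla_vu|+|F|+|\mu|\bigr)\,dz .
\]
\end{lemma}

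\begin{proof}
In the sense of distributions,
\[
\partial_{x_i}u=\partial_{v_i}(\dv_vF+\mu)-T\partial_{v_i}u,\qquad \partial_tu=\dv_vF+\mu-v\cdot\nabla_xu .
\]
Hence the gradient of $u$ in all variables satisfies $|\langle\nabla_zu,\Phi\rangle|\le cM\|\Phi\|_{C^2}$ for every $\R^{2n+1}$-valued test function $\Phi$ on $Q_1$. Given a test function $\varphi$ on $Q_1$ with $\|\varphi\|_{C^2}\le1$, we choose
\[
\Phi(z):=\int_0^1\!\int_{\R^{2n+1}}\zeta\,\varphi\bigl(z+(1-s)\zeta\bigr)\,\psi(z-s\zeta)\,d\zeta\,ds .
\]
The integrand vanishes unless $|\zeta|\le\operatorname{diam}Q_1$ and $z$ lies in the convex hull of the supports of $\varphi$ and $\psi$. So $\Phi$ is a test function on $Q_1$ and $\|\Phi\|_{C^2}\le c$. The $z$-divergence of the integrand is $-\partial_s[\varphi(z+(1-s)\zeta)\psi(z-s\zeta)]$, and therefore $\dv_z\Phi=\psi\int\varphi\,dz-\varphi$. With $b:=\int u\psi\,dz$ we obtain
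\[
\int(u-b)\varphi\,dz=-\int u\dv_z\Phi\,dz=\langle\nabla_zu,\Phi\rangle\le cM.\qedhere
\]
\end{proof}

\subsection{Zero-order regularity}
Let $\R^{2n+1}_-:=(-\infty,0)\times\R^{2n}$.

\begin{lemma}[Energy identity]\label{lem.energy}
Let $u,\nabla_vu,F,\mu\in L^2(\R^{2n+1}_-)$ vanish for $t<-1$ and satisfy $Tu=\dv_vF+\mu$ in $\R^{2n+1}_-$. Let $\Psi\in C^2(\R)$ with $\Psi(0)=\Psi'(0)=0$ and $\Psi''$ bounded. Then for almost every $\tau<0$,
\[
\int_{\R^{2n}}\Psi(u(\tau,\cdot))\,dx\,dv+\int_{\{t<\tau\}}\Psi''(u)\,F\cdot\nabla_vu\,dz=\int_{\{t<\tau\}}\Psi'(u)\,\mu\,dz .
\]
\end{lemma}

\begin{proof}
Pass to characteristic coordinates and mollify $u,F,\mu$ in $(y,v)$. This preserves the equation, which then shows that the mollified $u$ belongs to $H^1((-\infty,0);L^2(\R^{2n}))$. For the mollified functions the identity follows by multiplying the equation by $\Psi'(u)$ and integrating by parts. The mollifications of $u,\nabla_vu,F,\mu$ converge in $L^2$ and, along a subsequence, almost everywhere. Those of $u(\tau,\cdot)$ converge in $L^2(\R^{2n})$ for almost every $\tau$. As $\Psi''$ is bounded and continuous, all three terms pass to the limit.
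\end{proof}

The following is the one regularity theorem that we quote. It is also the starting point of \cite{KLN25}.

\begin{theorem}[{\cite[Theorem 3 of the arXiv version]{GIMV19}}]\label{thm.dgnm}
Let $0<r<s$ and $\lambda\in(0,1]$, and let $A(z)$ be a measurable symmetric matrix with $\lambda I\le A\le\lambda^{-1}I$. Suppose that $u\in L^\infty_tL^2_{x,v}(Q_s)$, that $\nabla_vu\in L^2(Q_s)$, and that $Tu=\dv_v(A\nabla_vu)$ in $Q_s$ in the sense of distributions. Then
\[
\|u\|_{C^\alpha(Q_r)}\le c(n,\lambda,r,s)\,\|u\|_{L^2(Q_s)}
\]
for some $\alpha=\alpha(n,\lambda)\in(0,1)$.
\end{theorem}

From now on, $\alpha$ is this exponent for $\lambda=1/(9\Lambda^3)$. Let $\cS(Q)$ be the class of all $u$ with $u,\nabla_vu\in L^2(Q)$ such that, for some measurable $F$,
\[
Tu=\dv_vF,\qquad|F|\le\Lambda|\nabla_vu|,\qquad F\cdot\nabla_vu\ge\Lambda^{-1}|\nabla_vu|^2\qquad\text{in }Q .
\]
These classes are preserved by rescaling and by multiplication with constants. By Assumption \ref{assump}, $\cS(Q)$ contains the difference of any two weak solutions to $Tw=\dv_va(z,\nabla_vw)$ in $Q$. Note that constants are such solutions.

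\begin{lemma}\label{lem.L2}
If $u\in\cS(Q_1)$ and $0<r<r'\le1$, then
\[
\|u\|_{C^\alpha(Q_r)}+\|\nabla_vu\|_{L^2(Q_r)}\le c(n,\Lambda,r,r')\,\|u\|_{L^2(Q_{r'})} .
\]
\end{lemma}

\begin{proof}
Let $s=(r+r')/2$ and take a smooth cutoff $\chi$ with $\chi=1$ on $Q_s$ and $\operatorname{supp}\chi\cap\{t\le0\}\subset Q_{r'}$. Then $T(\chi u)=\dv_v(\chi F)+uT\chi-F\cdot\nabla_v\chi$. Lemma \ref{lem.energy} with $\Psi(u)=u^2/2$ gives
\[
\frac12\int_{\R^{2n}}(\chi u)^2(\tau,\cdot)\,dx\,dv+\int_{\{t<\tau\}}\chi^2F\cdot\nabla_vu\,dz=\int_{\{t<\tau\}}\bigl(u^2\chi T\chi-2\chi uF\cdot\nabla_v\chi\bigr)\,dz .
\]
By Young's inequality we obtain the gradient bound, as well as $u\in L^\infty_tL^2_{x,v}(Q_s)$.

Next put $p:=\nabla_vu$ and $q:=F-p/(2\Lambda)$, so that $q\cdot p\ge|p|^2/(2\Lambda)$ and $|q|\le2\Lambda|p|$. The symmetric matrix
\[
A:=\frac{I}{2\Lambda}+\frac{q\otimes q}{q\cdot p}\qquad(A:=I\text{ where }p=0)
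\]
has eigenvalues in $[1/(2\Lambda),9\Lambda^3]$ and satisfies $A\nabla_vu=F$. Thus Theorem \ref{thm.dgnm} applies.
\end{proof}

The key observation is that the $L^2$ norm on the right can be replaced by the weak norm. The reason is that a solution keeps its sign and size near a point where it is almost maximal, so a test function detects it there.

\begin{lemma}\label{lem.weak}
If $u\in\cS(Q_1)$, then $\|u\|_{C^\alpha(Q_{1/2})}+\|\nabla_vu\|_{L^2(Q_{1/2})}\le c\|u\|_*$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.L2}, $u$ is continuous on $\overline{Q_{7/8}}$, and it suffices to prove that $\sup_{Q_{3/4}}|u|\le c\|u\|_*$. Let $D(z)$ be the Euclidean distance from $z$ to $\{t\le0\}\setminus Q_{7/8}$, and let $z_1$ maximize $D^N|u|$ on $\overline{Q_{7/8}}$. We may assume that the maximum is positive.

Put $r:=D(z_1)/8\le1$. Every point of $Q_r(z_1)$ is within distance $4r$ of $z_1$, so $D\ge D(z_1)/2$ on this cylinder. Hence $Q_r(z_1)\subset Q_{7/8}$, and $U(z):=u(z_1\circ\delta_rz)/u(z_1)$ satisfies
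\[
U\in\cS(Q_1),\qquad|U|\le2^N,\qquad U(0)=1 .
\]
By Lemma \ref{lem.L2} there is $\sigma=\sigma(n,\Lambda)\in(0,1)$ such that $U\ge\frac12$ on $Q_\sigma$. With $\rho:=\sigma r$, estimate \eqref{b1} now gives
\[
\frac{|u(z_1)|}{2\rho}\le\Bigl|\int u_{z_1,\rho}\,\psi\,dz\Bigr|\le c\rho^{-N}\|u\|_* .
\]
Therefore $\max D^N|u|=(8\rho/\sigma)^N|u(z_1)|\le c\|u\|_*$. Since $D\ge1/c$ on $Q_{3/4}$, the lemma follows.
\end{proof}

\section{Gradient H\"older regularity for equations with frozen coefficients}\label{sec3}

\begin{proposition}\label{prop.frozen}
Let $a=a(t,\xi)$ be admissible and let $g$ be a weak solution to $Tg=\dv_va(t,\nabla_vg)$ in $Q_1$. Then
\begin{equation}\label{est.frozen}
\|\nabla_xg\|_{C^\alpha(Q_{1/8})}+\|\nabla_vg\|_{C^\alpha(Q_{1/8})}\le c\|g\|_*
\end{equation}
and
\begin{equation}\label{dec.frozen}
E(g_\rho)\le c\rho^\alpha E(g)\qquad\text{for }0<\rho\le1 .
\end{equation}
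\end{proposition}

\begin{proof}
As $g\in\cS(Q_1)$, Lemma \ref{lem.weak} gives $|g|\le c\|g\|_*$ in $Q_{1/2}$. For small $h\ne0$, the shift $g^h$ solves the same equation as $g$ in $Q_{1/4}$. Hence $u:=(g^h-g)/|h|$ belongs to $\cS(Q_{1/4})$. For every test function $\varphi$ on $Q_{1/4}$,
\[
\int u\varphi\,dz=\int g\,\frac{\varphi^{-h}-\varphi}{|h|}\,dz\le c\|g\|_*\|\varphi\|_{C^1}.
\]
Thus $\|u_{1/4}\|_*\le c\|g\|_*$, and Lemma \ref{lem.weak} applied to $u_{1/4}$ yields
\begin{equation}\label{est.dq}
\|u\|_{C^\alpha(Q_{1/8})}+\|\nabla_vu\|_{L^2(Q_{1/8})}\le c\|g\|_*
\end{equation}
uniformly in $h$. As $h\to0$ along the positive coordinate axes, $u$ converges in the sense of distributions to the components of $\nabla_xg$ and $\nabla_vg+t\nabla_xg$. These inherit the bound \eqref{est.dq}, which proves \eqref{est.frozen}.

In proving \eqref{dec.frozen} we may assume $\rho\le1/8$, by \eqref{b2}. Let $q:=\nabla_vg(0)$ and $w:=g_\rho-q\cdot v$. Then $Tw=\dv_vF$ in $Q_1$ with $F:=a(\rho^2t,\nabla_vg_\rho)-a(\rho^2t,q)$. By \eqref{est.frozen} we have $|F|\le\Lambda|\nabla_vw|\le c\rho^\alpha\|g\|_*$, so Lemma \ref{lem.poinc} gives
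\[
E(g_\rho)=E(w)\le c\rho^\alpha\|g\|_* .
\]
We may apply this to $g-b-p\cdot v$, which solves the equation with the admissible field $a(t,\xi+p)-a(t,p)$. The left-hand side does not change, and minimizing over $b$ and $p$ gives \eqref{dec.frozen}.
\end{proof}

The next remark is needed only for the last sentence of Theorem \ref{thm.hol}.

\begin{remark}[Linear case]\label{rem.lin}
If $a(t,\xi)=A(t)\xi$, then \eqref{dec.frozen} holds with $1$ in place of $\alpha$. Indeed, the quotients $u$ now solve the same equation as $g$, and by \eqref{est.dq} so do their limits in $Q_{1/8}$. Repeating the argument twice, we bound all $(x,v)$-derivatives of $g$ up to order three by $c\|g\|_*$ in $Q_{1/512}$. The equation then bounds $\partial_t\nabla_vg$ as well. So $\nabla_vg$ is Lipschitz in $Q_{1/512}$ with constant $c\|g\|_*$, and we use this instead of \eqref{est.frozen} in the proof of \eqref{dec.frozen}.
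\end{remark}

\section{A comparison estimate}\label{sec4}
One lemma serves both to remove the right-hand side and to freeze the coefficients.

\begin{lemma}\label{lem.comp}
Let $a$ be admissible, $\mu\in L^2(Q_1)$ and $G\in L^2(Q_1;\R^n)$. Let $f$ be a weak solution to
\[
Tf=\dv_v\bigl(a(z,\nabla_vf)+G\bigr)+\mu\quad\text{in }Q_1 .
\]
Then there is a weak solution $w$ to $Tw=\dv_va(z,\nabla_vw)$ in $Q_1$ such that
\[
\|f-w\|_{L^1(Q_1)}\le c\bigl(\|\mu\|_{L^1(Q_1)}+\|G\|_{L^2(Q_1)}\bigr).
\]
\end{lemma}

\begin{proof}
Extend $\mu$ and $G$ by zero. Define an admissible field by
\[
\tilde a(z,\xi):=a(z,\nabla_vf(z))-a(z,\nabla_vf(z)-\xi)\quad\text{for }z\in Q_1,\qquad\tilde a(z,\xi):=\xi\quad\text{otherwise}.
\]
We shall find $u$ with $u,\nabla_vu\in L^2(\R^{2n+1}_-)$ and
\begin{equation}\label{eq.u}
Tu=\dv_v\bigl(\tilde a(z,\nabla_vu)+G\bigr)+\mu\quad\text{in }\R^{2n+1}_-,\qquad u=0\quad\text{for }t<-1 .
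\end{equation}
Then $w:=f-u$ solves the required equation in $Q_1$, and it remains to estimate $u$.

\emph{Step 1: Existence.} Let $K:=\Lambda^3$, and let $\mathcal H$ be the space of vector fields in $L^2(\R^{2n+1}_-;\R^n)$ that vanish for $t<-1$. For $H\in\mathcal H$ consider first
\[
Tu-K\Delta_vu=\dv_vH+\mu,\qquad u=0\quad\text{for }t<-1 .
\]
Pass to characteristic coordinates and take the Fourier transform in $(y,v)$, with dual variables $(\eta_1,\eta_2)$. The equation becomes the linear ordinary differential equation
\[
\partial_t\hat u+K|\zeta|^2\hat u=i\zeta\cdot\hat H+\hat\mu,\qquad\zeta:=\eta_2-t\eta_1 .
\]
Its solution with $\hat u=0$ for $t\le-1$ satisfies
\[
\partial_t|\hat u|^2+K|\zeta\hat u|^2\le K^{-1}|\hat H|^2+2|\hat\mu||\hat u| .
\]
By Gronwall's inequality and Plancherel's theorem, this defines a solution with $u,\nabla_vu\in L^2(\R^{2n+1}_-)$. The same inequality with $\mu=0$ shows that the affine map $H\mapsto\nabla_vu$ is $K^{-1}$-Lipschitz on $\mathcal H$. On the other hand, admissibility gives
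\[
|\tilde a(z,\xi)-\tilde a(z,\xi')-K(\xi-\xi')|^2\le\Bigl(\Lambda^2-\frac{2K}\Lambda+K^2\Bigr)|\xi-\xi'|^2=(K^2-\Lambda^2)|\xi-\xi'|^2 .
\]
So with $H:=\tilde a(z,X)-KX+G$, the map $X\mapsto\nabla_vu$ is a strict contraction of $\mathcal H$. Its fixed point yields a solution to \eqref{eq.u}.

\emph{Step 2: The estimate.} The flux $F:=\tilde a(z,\nabla_vu)+G$ satisfies $F\cdot\nabla_vu\ge-\Lambda|G|^2$. For $k>0$ we apply Lemma \ref{lem.energy} with $\Psi(s):=\sqrt{k^2+s^2}-k$. Since $|\Psi'|\le1$ and $0\le\Psi''\le1/k$,
\[
\int_{\R^{2n}}\Psi(u(\tau,\cdot))\,dx\,dv\le\|\mu\|_{L^1}+\frac\Lambda k\|G\|_{L^2}^2\qquad\text{for a.e. }\tau\in(-1,0).
\]
As $\Psi\ge0$ and $|s|\le k+\Psi(s)$, it follows that $\|u\|_{L^1(Q_1)}\le k|Q_1|+\|\mu\|_{L^1}+\Lambda k^{-1}\|G\|_{L^2}^2$. Now let $k\downarrow\|G\|_{L^2}$.
\end{proof}

\section{Excess decay and proofs of the main results}\label{sec5}
Let $f$ be a weak solution to \eqref{eq.main}. For $Q_r(z_0)\subset W\times V$ we write
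\[
E(z_0,r):=E(f_{z_0,r}),\qquad P(z_0,r):=P(f_{z_0,r}),\qquad m(z_0,r):=\frac{|\mu|(Q_r(z_0))}{r^{4n+1}},
\]
and we omit $z_0$ when it is fixed. The slope is an average of the gradient:
\begin{equation}\label{eq.P}
P(z_0,r)=\int_{Q_1}(\nabla_vf)(z_0\circ\delta_rz)\,\psi(z)\,dz .
\end{equation}
For $z\in Q_1$, the maps $z_0\mapsto z_0\circ\delta_rz$ preserve Lebesgue measure and tend to the identity locally uniformly as $r\to0$. Approximating $\nabla_vf$ by continuous functions, we see that $P(\cdot,r)\to\nabla_vf$ in $L^1_{\mathrm{loc}}(W\times V)$. Hence
\begin{equation}\label{conv.P}
P(\cdot,r)\to\nabla_vf\quad\text{a.e. in $W\times V$ along some sequence }r\to0 .
\end{equation}

\subsection{Dini coefficients}

\begin{lemma}[Excess decay]\label{lem.decay}
Let $\omega$ be a Dini modulus of $a$ in $Q_r(z_0)\subset W\times V$. Then for all $\theta\in(0,\frac12]$,
\[
E(\theta r)\le c\theta^\alpha E(r)+c\theta^{-N}\Bigl[\omega(r)\bigl(E(r)+|P(r)|\bigr)+m(r)\Bigr].
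\]
If $a$ is linear in $\xi$, this holds with $1$ in place of $\alpha$.
\end{lemma}

\begin{proof}
Put $m:=m(r)$ and $\varepsilon:=\min\{\omega(r),2\Lambda\}$. We rescale $Q_r(z_0)$ to $Q_1$ and keep the names $f,a,\mu$. Then $\|\mu\|_{L^1(Q_1)}=m$, and the field $a_0(t,\xi):=a(t,0,0,\xi)$ satisfies $|a-a_0|\le\varepsilon|\xi|$ in $Q_1$. Since $a$ is continuous in $(x,v)$, the field $a_0$ is measurable in $t$ and hence admissible.

Lemma \ref{lem.comp} with $G=0$ gives a weak solution to $Tw=\dv_va(z,\nabla_vw)$ in $Q_1$ with $\|f-w\|_*\le cm$. As $w-b\in\cS(Q_1)$ for every $b\in\R$, Lemma \ref{lem.weak} and \eqref{b3} show that
\[
\|\nabla_vw\|_{L^2(Q_{1/2})}\le c\min_b\|w-b\|_*\le c\bigl(E(f)+|P(f)|+m\bigr).
\]
We can also write $Tw=\dv_v(a_0(t,\nabla_vw)+G)$ with $|G|\le\varepsilon|\nabla_vw|$. Applying Lemma \ref{lem.comp} to $w_{1/2}$, we find a weak solution to $Tg=\dv_va_0(t/4,\nabla_vg)$ in $Q_1$ with $\|w_{1/2}-g\|_*\le c\varepsilon\|\nabla_vw\|_{L^2(Q_{1/2})}$. Together with \eqref{b1} and $\varepsilon\le2\Lambda$, this gives
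\[
\|f_{1/2}-g\|_*\le cJ,\qquad J:=\varepsilon\bigl(E(f)+|P(f)|\bigr)+m .
\]
In particular $E(g)\le cE(f)+cJ$, by \eqref{b2}. Finally, \eqref{dec.frozen} and \eqref{b1} yield
\[
E(f_\theta)\le E(g_{2\theta})+\|(f_{1/2}-g)_{2\theta}\|_*\le c\theta^\alpha E(f)+c\theta^{-N}J .
\]
In the linear case we use Remark \ref{rem.lin} in the last step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.pot}]
Let $z_0$ be any point with $Q_R(z_0)\subset W\times V$, and let $\omega$ be a Dini modulus of $a$ in this cylinder. Fix $\theta=\theta(n,\Lambda)\le\frac12$ such that $c\theta^\alpha\le\frac12$ in Lemma \ref{lem.decay}. Put $r_k:=\theta^kR/2$, $E_k:=E(r_k)$ and $P_k:=P(r_k)$. Lemma \ref{lem.decay} and \eqref{b2} give
\[
E_{k+1}\le\tfrac12E_k+c\,\omega(r_k)\bigl(E_k+|P_k|\bigr)+c\,m(r_k),\qquad|P_{k+1}|\le|P_k|+c_1E_k,
\]
with $c_1=c_1(n,\Lambda)\ge1$. Hence $Y_k:=|P_k|+2c_1E_k$ satisfies
\[
Y_{k+1}\le\bigl(1+c\,\omega(r_k)\bigr)Y_k+c\,m(r_k),
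\]
and by induction
\begin{equation}\label{est.Y}
\sup_kY_k\le\exp\Bigl(c\sum_{j\ge0}\omega(r_j)\Bigr)\Bigl(Y_0+c\sum_{j\ge0}m(r_j)\Bigr).
\end{equation}
The intervals $(r_j,2r_j)\subset(0,R)$ are disjoint. For $r\in(r_j,2r_j)$ we have $\omega(r_j)\le\omega(r)$ and $m(r_j)\le2^{4n+1}m(r)$. Thus
\[
\sum_{j\ge0}\omega(r_j)\le c\int_0^R\omega(r)\,\frac{dr}r,\qquad\sum_{j\ge0}m(r_j)\le c\,I_1^{|\mu|}(z_0,R).
\]
Moreover, Lemma \ref{lem.poinc} applied to $f_{z_0,r_0}$ and formula \eqref{eq.P} give
\[
Y_0\le c\fint_{Q_R(z_0)}|\nabla_vf|\,dz+c\,m(r_0).
\]
For $r_{k+1}\le r\le r_k$ we have $E(r)+|P(r)|\le cY_k$, by \eqref{b2}. So \eqref{est.Y} implies
\begin{equation}\label{est.all}
\sup_{0<r\le R/2}\bigl(E(r)+|P(r)|\bigr)\le c\,\exp\Bigl(c\int_0^R\omega(r)\,\frac{dr}r\Bigr)\Bigl(\fint_{Q_R(z_0)}|\nabla_vf|\,dz+I_1^{|\mu|}(z_0,R)\Bigr).
\end{equation}
This proves \eqref{est.pot} at every point $z_0$ where the convergence \eqref{conv.P} takes place.
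\end{proof}

\subsection{H\"older coefficients}

\begin{proof}[Proof of Theorem \ref{thm.hol}]
Fix a cylinder $Q\Subset W\times V$. Choose $R>0$ so small that all $Q_R(z)$ with $z\in Q$ lie in one slightly larger cylinder, which is still compactly contained in $W\times V$. There $a$ has a modulus $Cr^\beta$. In this proof $C$ may depend on $f,a,\beta,Q,R$, but not on the points of $Q$ or on $r$.

By \eqref{est.all}, $E(z,r)+|P(z,r)|\le C$ for $z\in Q$ and $r\le R/2$. Since $\beta<\alpha$, or $\beta<1$ in the linear case, we can fix $\theta$ in Lemma \ref{lem.decay} such that
\[
E(z,\theta r)\le\tfrac12\theta^\beta E(z,r)+Cr^\beta .
\]
Iterating from $r\in[\theta R/2,R/2]$, we get $E(z,r)\le Cr^\beta$ for all $r\le R/2$. By \eqref{b2}, it follows that $|P(z,r')-P(z,r)|\le Cr^\beta$ for $r/2\le r'\le r$. Summing over dyadic scales shows that $\lim_{r\to0}P(z,r)$ exists. By \eqref{conv.P} the limit is a representative of $\nabla_vf$, and
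\begin{equation}\label{est.rate}
|\nabla_vf(z)-P(z,r)|\le Cr^\beta\qquad\text{for }z\in Q,\ r\le R/2 .
\end{equation}
In particular $\nabla_vf$ is bounded in $Q$.

Now let $z_1,z_2\in Q$ and $r:=d(z_1,z_2)>0$. Exchanging the two points changes $d$ by at most a factor of $2$, so we may assume $t_2\le t_1$. By boundedness we may also assume $r\le R/4$. Then $Q_r(z_2)\subset Q_{2r}(z_1)$, and \eqref{b2} applied to $f_{z_1,2r}$ gives
\[
|P(z_2,r)-P(z_1,2r)|\le cE(z_1,2r)\le Cr^\beta .
\]
Together with \eqref{est.rate}, this proves $|\nabla_vf(z_1)-\nabla_vf(z_2)|\le Cr^\beta$.
\end{proof}

\appendix
\section{Dependence of the constant on the radius}\label{app}
The following example justifies Remark \ref{rem.const} and is not used in the proofs. It is a smooth version of the classical example of Meyers \cite{Mey63}. Let $n=2$, $v^\perp:=(-v_2,v_1)$ and $s:=|v|^2/(1+|v|^2)$, and put
\[
f(v):=\frac{v_1}{(1+|v|^2)^{1/4}},\qquad A(v):=I-\Bigl(2-\frac54s\Bigr)\frac{v^\perp\otimes v^\perp}{1+|v|^2}.
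\]
The matrix $A$ has the eigenvalue $1$ in the radial direction and $\kappa:=1-2s+\frac54s^2\in[\frac15,1]$ in the angular direction. It is globally Lipschitz. So $a=A(v)\xi$ is admissible with $\Lambda=5$, and it has the same Dini modulus $\omega(r)=c\min\{r,1\}$ in every cylinder.

In polar coordinates, $f=g(\rho)\cos\vartheta$ with $g=\rho(1+\rho^2)^{-1/4}$. From $\rho\partial_\rho g=(1-\frac s2)g$ and $\rho\partial_\rho s=2s(1-s)$ we get $(\rho\partial_\rho)^2g=\kappa g$, which says that $\dv_v(A\nabla_vf)=0$. As $Tf=0$, the function $f$ solves \eqref{eq.main} with $\mu\equiv0$ in every bounded domain.

We have $|\nabla_vf|\ge\frac12$ near $v=0$, whereas $|\nabla_vf|\le c(1+|v|)^{-1/2}$ gives $\fint_{Q_R(z_0)}|\nabla_vf|\,dz\le cR^{-1/2}$. Therefore the constant in the potential estimate must grow at least like $R^{1/2}$ as $R\to\infty$. For this modulus, the constant in \eqref{est.pot} also grows like a power of $R$.

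\end{document}
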